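\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{braket}

\begin{document}

\title{Exponentially long string revivals and a sharp revival threshold\\ in a Rydberg atomic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A confined string can return to its initial state instead of breaking. In Rydberg chains, such revivals have been studied numerically, in truncated models, and by treating the string ends classically. In this paper, we prove them for the full nearest-neighbor chain, with all string-breaking channels retained, for every Rabi frequency $\Omega<V/2$ and sufficiently small tension $|V-\Delta|$. For a string of length $l$ we find two regimes, separated at weak tension by the curve $|V-\Delta|(1-4\Omega^2/V^2)^{1/8}\,l=4\Omega$. Above this threshold, a locally dressed string revives with fidelity close to one for a number of periods exponential in $V/|V-\Delta|$. Below it, the revival height converges to an explicit value smaller than one, which has a corner at the threshold. At weak driving, with a restriction on the chain length, both results also hold for the undressed product state.
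\end{abstract}

\maketitle

\section{Introduction}
In a confining theory, two charges are joined by a string whose energy grows with its length \cite{Wilson}. A long string can release this energy by creating new pairs \cite{Bali}. On a lattice the kinetic energy of the charges is bounded, so the string can also oscillate coherently for a long time before it breaks.

Spin chains and atom arrays give access to both processes in real time \cite{Verdel,Gonzalez}. Liu \emph{et al.} \cite{Liu} simulated a string of four excitations in a chain of twelve Rydberg atoms, and found recurrent revivals that fade as the tension decreases. The underlying mechanism, Bloch oscillation of domain walls, is known from models with a fixed number of walls \cite{Loss,Mazza,Lerose,Magoni}, in which long strings return almost exactly \cite{Mahapatra}. Semiclassical arguments for the Ising chain \cite{Rutkevich08,Pomponio} predict the renormalized Bloch frequency and the length above which the walls never collide. For the full chain, prethermalization theory bounds the change of the wall number at weak driving \cite{Abanin,Lerose} and the decay of a false vacuum \cite{YinLucas,YSL}. However, a revival also requires the phases of the many-body state to realign. To our knowledge, no long-time revival theorem is available for the full chain, and the limiting revival height in the presence of collisions has not been determined.

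In this paper, we obtain both. We construct dressed walls whose Wannier--Stark ladder is equidistant up to an exponentially small error, without expanding in $\Omega/V$. This gives exponentially many revivals, and proves that the frequency and length predicted in Refs.~\cite{Rutkevich08,Pomponio} govern the exact dynamics. We then calculate the revival height of shorter strings.

\section{Model and domain-wall mapping}
We consider the open chain of Ref.~\cite{Liu},
\begin{equation}
\hat H=\frac{\Omega}{2}\sum_{i=1}^LX_i-\Delta\sum_{i=1}^Ln_i+V\sum_{i=1}^{L-1}n_in_{i+1},
\end{equation}
where $n_i=\ket{r_i}\bra{r_i}$ and $X_i$ exchanges $\ket{g_i}$ and $\ket{r_i}$. Add two undriven atoms $0$ and $L+1$ in the state $\ket g$. Bond $x\in\Lambda=\{0,\dots,L\}$ joins atoms $x$ and $x+1$, and $D_x$ projects onto a domain wall on this bond. With $N=\sum_in_i$,
\begin{gather}
\mathcal H\equiv-\frac{2\hat H}{V}=\sum_xD_x-\frac h2\sum_iX_i+sN,\nonumber\\
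h=2\Omega/V,\qquad s=2(\Delta-V)/V.
\end{gather}
Put $\tau=Vt/2$. Our initial states are real, so we may evolve them with $e^{-i\mathcal H\tau}$, the complex conjugate of the physical propagator. The product state $\ket{a,b}$ with walls at $a<b$ is a string of length $l=b-a$. We fix $h_0<1$ and take $0<h\le h_0$. Positive constants $c,C$ may change from line to line, but never depend on $h,s,L,a,b$.

We first remove pair creation at $s=0$. Identify the configuration with walls $x_1<\dots<x_m$ with the fermion state $c^\dagger_{x_1}\cdots c^\dagger_{x_m}\ket{\rm vac}$, and set $\alpha_x=c_x^\dagger+c_x$, $\beta_x=c_x^\dagger-c_x$. Then $X_i=\beta_{i-1}\alpha_i$ and $\mathcal H|_{s=0}=\frac12\beta^TG\alpha+{\rm const}$, where $G=1-hR$ and $R_{xy}=\delta_{x+1,y}$. Write $G=(GG^T)^{1/2}O$. With a dot denoting $\partial_h$, define a unitary $U_0$ by $U_0|_{h=0}=1$ and
\begin{gather}
\dot U_0=\tfrac14(\alpha^T\Theta_\alpha\alpha-\beta^T\Theta_\beta\beta)U_0,\nonumber\\
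\Theta_\alpha=\tfrac12\dot O^TO,\qquad\Theta_\beta=\tfrac12\dot OO^T.\label{U0}
\end{gather}
Then $U_0^\dagger\alpha U_0=O_\alpha\alpha$ with $\dot O_\alpha=\Theta_\alpha O_\alpha$, and likewise for $\beta$. Differentiation verifies $O_\alpha=O^TO_\beta$. Hence, up to a constant,
\begin{equation}
U_0^\dagger\mathcal H|_{s=0}U_0=H_0=\sum_{x,y}\omega^\Lambda_{xy}c_x^\dagger c_y,
\end{equation}
with $\omega^\Lambda=O_\beta^T(GG^T)^{1/2}O_\beta\ge1-h$. On $\mathbb Z$ this matrix is a convolution $\omega_{x-y}$ with the usual Ising dispersion \cite{Pfeuty}
\begin{equation}
\omega(k)=\sqrt{(1-h)^2+4h\sin^2(k/2)}.
\end{equation}
Reflection $x\to\bar x$ acts on even operators by $c_x^\dagger\to ic_{\bar x}^\dagger$ and exchanges the two terms in Eq.~\eqref{U0}, so $U_0$ is reflection symmetric. These definitions apply to any interval of bonds, regarded as a chain whose two outer atoms are undriven.

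The mapping is local. For $Z=(\omega-1)/h$, $\Theta_\alpha$ or $\Theta_\beta$, extended by zero, and $\Lambda\subset\Lambda'\subseteq\mathbb Z$,
\begin{align}
|Z^\Lambda_{xy}|&\le Ce^{-c|x-y|},\nonumber\\
|Z^{\Lambda'}_{xy}-Z^\Lambda_{xy}|&\le Ce^{-c|x-y|-c\,{\rm dist}(x,\Lambda'\setminus\Lambda)}.\label{loc}
\end{align}
To see this, let $h$ be complex with $|h|\le(1+h_0)/2$. The Hermitian parts of $G^T$ and $G^{-1}$ are at least $c$. Thus $GG^T+y=G(G^T+yG^{-1})$ has an inverse of norm at most $C/(1+y)$ for $y\ge0$. The formula $(GG^T)^{-1/2}=\pi^{-1}\int_0^\infty y^{-1/2}(GG^T+y)^{-1}dy$ shows that all the matrices above are analytic and uniformly bounded on a disk of radius larger than $h_0$. The $j$th Taylor coefficient of $Z$ is a polynomial of degree $j+1$ in $R,R^T$, the same for every $\Lambda$. Cauchy's estimate gives Eq.~\eqref{loc}.

\section{String revival dynamics in the full Rydberg chain}
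For an initial state $\psi$, the survival probability is $P(t)=|\bra\psi e^{-i\hat Ht}\ket\psi|^2$. The results involve a renormalized tension
\begin{equation}
s_*=(1-h^2)^{1/8}s+O(|s|^3),\label{sstar}
\end{equation}
which is independent of $L$ and is constructed in Sec.~\ref{fluct}. It fixes the Bloch length and the period,
\begin{equation}
x_B=\frac{2h}{|s_*|},\qquad\tau_B=\frac{2\pi}{|s_*|},\qquad T=\frac{2\tau_B}{V}.
\end{equation}

\textbf{Theorem 1.} Fix $h_0<1$ and $\eta>0$. There are $s_0,c,C>0$ such that, for $0<|s|\le s_0$, every string has a normalized dressed state $\Psi_{ab}$ with the following properties.

(i) The expectations of each $n_i$ and $D_x$ in $\Psi_{ab}$ and in $U_0\ket{a,b}$ differ by at most $C|s|$. Moreover,
\begin{align}
\|\Psi_{ab}-U_0\ket{a,b}\|&\le C|s|\sqrt L,\nonumber\\
\|\Psi_{ab}-\ket{a,b}\|&\le C(h+|s|)\sqrt L.\label{close}
\end{align}

(ii) Let $x_\eta=(1+\eta)x_B$, and suppose that $d_0=\min(l-2x_\eta,\,a-x_\eta,\,L-b-x_\eta)$ is positive. Then there is a phase $\vartheta$ such that, for all integers $q\ge1$,
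\begin{gather}
\|e^{-i\hat HqT}\Psi_{ab}-e^{iq\vartheta}\Psi_{ab}\|\le q\epsilon,\nonumber\\
\epsilon=C(1+x_B)e^{-cd_0}+CLe^{-c/|s|}.\label{main}
\end{gather}

(iii) Under the same condition, the survival probability of $\Psi_{ab}$ is
\begin{equation}
P(t)=\left|\int_0^{2\pi}\frac{dk}{2\pi}\,e^{-i\int_0^\tau\varepsilon(k+s_*\tau')d\tau'}\right|^4\label{shape}
\end{equation}
up to $O(|s|+(1+t/T)\epsilon)$, where $\varepsilon=\omega+O(s)$ is real, even and analytic.

If $d_0\ge c/|s|$ and $|s|\ln L$ is small, the revivals persist for $e^{c'/|s|}$ periods. The entire state recurs, so the double-meson weight and every other bounded observable recur with it. For the product state, Eqs.~\eqref{close} and \eqref{main} give
\begin{equation}
P(qT)\ge1-\big[C(h+|s|)\sqrt L+q\epsilon\big]^2.
\end{equation}
The loss due to the missing dressing therefore does not accumulate. Replacing $\varepsilon$ by $1-h\cos k$ in Eq.~\eqref{shape} gives the Bessel form $J_0^4[x_B\sin(s_*\tau/2)]$ of two independent tight-binding walls.

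The next result shows that the length $2x_B$ is sharp. Let $\varsigma={\rm sgn}\,s$ and $E(k)=[\omega(k)-1]/h$, with $E(k)=-\cos k$ at $h=0$. Put
\[
E_K(p)=E(K/2-p)+E(K/2+p).
\]
Define $\mathcal F(z)$ as the fraction of $(K,p)\in[0,2\pi]^2$ for which
\begin{equation}
\max_{p'}\ \varsigma\,[E_K(p')-E_K(p)]<4z.\label{F}
\end{equation}

\textbf{Theorem 2.} Consider a sequence of parameters with $|s|\le s_0$, fixed $\varsigma$, and $h$ converging in $[0,h_0]$. Suppose that
\begin{gather*}
x_B\to\infty,\qquad l/(2x_B)\to z\in(0,\infty),\\
\min(a,L-b)/x_B\to\infty,\qquad|s|\ln L\to0.
\end{gather*}
For the initial state $\Psi_{ab}$ and each fixed integer $q\ge1$,
\begin{equation}
P(qT)\to\mathcal F(z)^2,\label{height}
\end{equation}
with $\mathcal F$ evaluated at the limiting $h$.

By Eq.~\eqref{close}, the same limit holds for $U_0\ket{a,b}$ if $Ls^2\to0$. It holds for the product state if $Lh^2\to0$, for example when $|s|=h^2$ and $L\sim h^{-3/2}$.

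The left side of Eq.~\eqref{F} is continuous and has maximum $4$. Hence $\mathcal F(z)=1$ exactly when $z\ge1$, and the threshold is
\begin{equation}
|V-\Delta|\left(1-\frac{4\Omega^2}{V^2}\right)^{1/8}l=4\Omega.\label{V}
\end{equation}
The maximum occurs only when both wall momenta $K/2\mp p$ equal $0$ (for $\varsigma=1$) or $\pi$ (for $\varsigma=-1$). In coordinates centered there, its expansion is $4-K^2/[2(1-h^2)]-p^2/(1-\varsigma h)$. The area of the resulting ellipse gives, as $z\uparrow1$,
\begin{equation}
1-\mathcal F(z)\sim\frac{\sqrt{2(1-h^2)(1-\varsigma h)}}{\pi}\,(1-z).
\end{equation}
The limiting revival height thus has a corner at the threshold.

Equation~\eqref{V} is a V-shaped curve in the $(\Delta,\Omega)$ plane, like the structure found for time averages in the first version of Ref.~\cite{Liu}. At $\Omega=2\pi\times1$~MHz, the detunings giving strong, weak and absent revivals there correspond to $z\approx1$, $1/2$ and $0$. This comparison is only qualitative, since our estimates are asymptotic.

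\section{Effect of string tension on the two-wall dynamics}
Both theorems follow from a reduction to two walls. Let $\mathcal D=\{0\le x_1<x_2\le L\}$, so that $\ell^2(\mathcal D)$ is the two-wall sector, and let
\[
d(x_1,x_2)=\max\{0,\min(x_1,\,x_2-x_1,\,L-x_2)\}.
\]
For a sequence $u$, define on $\ell^2(\mathbb Z^2)$
\[
\mathsf h[u]\ket{x_1,x_2}=\sum_xu_x\big(\ket{x_1+x,x_2}+\ket{x_1,x_2-x}\big).
\]

\textbf{Proposition.} For small $|s|$ there are $s_*$ obeying Eq.~\eqref{sstar} and real sequences $u,w$, with $w$ even, such that
\[
\sum_xe^{c|x|}(|u_x|+|w_x|)\le C|s|,\quad\sum_x|u_x-w_x|\le Cs^2,
\]
and the following holds. Set
\[
\mathsf h_\Lambda=H_0+1_{\mathcal D}\mathsf h[u]1_{\mathcal D}+s_*(x_2-x_1).
\]
For each $L$ there are a unitary $U$, a constant $E_0$, and a linear map $\mathcal J$ from $\ell^2(\mathcal D)$ to the full space, with $\|\mathcal J-1\|\le C|s|$ and
\begin{multline}
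\big\|[(U^\dagger\mathcal HU-E_0)\mathcal J-\mathcal J\mathsf h_\Lambda]f\big\|\\
\le C|s|\big(\|e^{-cd}f\|+Le^{-c/|s|}\|f\|\big).\label{red}
\end{multline}
The normalized vectors $\Psi_{ab}\propto U\mathcal J\ket{a,b}$ are real and satisfy Theorem 1(i).

We prove this in Sec.~\ref{fluct}, and set $\varepsilon=\omega+w$. By Duhamel's formula, for any differentiable $f(\tau)$, the exact evolution of $U\mathcal Jf(0)$ differs from $e^{-iE_0\tau}U\mathcal Jf(\tau)$ by at most
\begin{multline}
C\int_0^\tau\Big[\|(i\partial_{\tau'}-\mathsf h_\Lambda)f\|+|s|\,\|e^{-cd}f\|\\
+|s|Le^{-c/|s|}\|f\|\Big]d\tau'.\label{duh}
\end{multline}

\subsection{Separated walls: proof of Theorem 1}
Let $\mathsf h=\mathsf h[\omega+u]+s_*(x_2-x_1)$ on $\ell^2(\mathbb Z^2)$. The operator
\begin{equation}
\mathsf b=\mathsf h_\Lambda-1_{\mathcal D}\mathsf h1_{\mathcal D}\label{b}
\end{equation}
contains only boundary corrections and hops of one wall over the other. By Eq.~\eqref{loc}, its matrix elements are $O(he^{-cd})$, with an additional exponential decay in the displacement.

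Take $\tilde f=e^{-i\mathsf h\tau}\ket{a,b}$ and $f=1_{\mathcal D}\tilde f$. The walls evolve independently, as mirror images. For the left wall, the interaction picture gives the propagator
\begin{equation}
e^{is_*x_1\tau}\exp\Big[-i\int_0^\tau(\omega+u)(k+s_*\tau')\,d\tau'\Big],\label{prop}
\end{equation}
where $u(k)=\sum_xu_xe^{-ikx}$. At $\tau=\tau_B$ this is the scalar phase $e^{-i(\omega_0+u_0)\tau_B}$.

For $\tau\le\tau_B$, the integral of $u$ is bounded in a fixed complex strip. The $k$ derivative of the integral of $\omega$ is $[\omega(k+s_*\tau)-\omega(k)]/s_*$. The bandwidth of $\omega$ is $2h$, so this derivative has modulus at most $x_\eta$ for $|{\rm Im}\,k|\le\gamma$, if $\gamma$ is small enough. Shifting the contour and using Parseval's identity gives
\[
\|e^{\gamma|x_1-a|}\tilde f\|+\|e^{\gamma|x_2-b|}\tilde f\|\le Ce^{\gamma x_\eta},\qquad\|\tilde f\|\le C.
\]
If both displacements are at most $x_\eta+d_0/4$, then $d\ge d_0/2$. Hence $\|e^{-cd}\tilde f\|\le Ce^{-c'd_0}$, and
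\[
(i\partial_\tau-\mathsf h_\Lambda)f=1_{\mathcal D}\mathsf h(1-1_{\mathcal D})\tilde f-\mathsf bf
\]
has norm at most $C(h+|s|)e^{-c'd_0}$.

Equation~\eqref{duh} now gives Eq.~\eqref{main} for $q=1$. Unitarity and the triangle inequality extend it to all $q$. Within one period, replacing $u$ by $w$ in Eq.~\eqref{prop} and $\mathcal J$ by $1$ costs $O(|s|)$. This proves Eq.~\eqref{shape} for $t\le T$, and Eq.~\eqref{main} extends it to later times. $\square$

\subsection{Colliding walls: proof of Theorem 2}
Introduce $\hbar=2/x_B\to0$, $\theta=|s_*|\tau$ and $\lambda=4z=\lim\hbar l$. Now take $f=1_{\mathcal D}\tilde f$ with
\[
\tilde f=e^{-i\mathsf h'\tau}(\ket{a,b}-\ket{b,a}),\quad\mathsf h'=\mathsf h[\varepsilon]+s_*|x_2-x_1|.
\]
Conjugating $\mathsf h'$ by $e^{\gamma|x_i-a|}$ changes it by $O(h)$. Thus $\|e^{\gamma|x_i-a|}\tilde f\|\le e^{O(x_B)}$ for $\theta\le2\pi q$, and the chain ends contribute $o(1)$ to Eq.~\eqref{duh}. Away from the ends, $H_0$ acts as $\mathsf h[\omega]$ on the antisymmetric function $\tilde f$. The remaining mismatch consists of $u-w$ and of hops of size $O(s)$ across $x_1=x_2$. The error \eqref{duh} is therefore at most
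\begin{equation}
o(1)+C\int_0^{2\pi q}\|e^{-c|x_2-x_1|}\tilde f\|\,d\theta.\label{contact}
\end{equation}

The total momentum $K$ is conserved and uniformly distributed. At fixed $K$, the coordinate $x=x_2-x_1$ starts in $\ket l-\ket{-l}$. Up to a common phase it evolves by $e^{-i\mathsf h_K\theta/\hbar}$, where
\[
\mathsf h_K=E_K(p)+\varsigma\hbar|x|+o(1).
\]
The last term is a real function of $p$ that tends to zero with all its derivatives. We may discard finitely many $K$, so that $E_K$ is nonconstant.

\emph{Transport through a collision.} We use Wigner measures \cite{Lions}; potentials with a corner are studied by this method in Ref.~\cite{FGL}. Let $\psi_\theta=e^{-i\mathsf h_K\theta/\hbar}\varphi(p)\ket l$ with $\varphi$ smooth. For a smooth, compactly supported function $B(y,p)=\sum_jB_j(y)e^{ijp}$ on the cylinder, put $\hat B=\sum_jB_j(\hbar x)e^{ijp}$. Then
\begin{equation}
\frac i\hbar[\mathsf h_K,\hat B]=\widehat{E_K'\partial_yB}+i\varsigma[\,|x|,\hat B]+o(1).\label{comm}
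\end{equation}
The commutator $[\,|x|,e^{ijp}]$ has norm $|j|$, and equals $-j\,{\rm sgn}(x)e^{ijp}$ for $|x|>|j|$. The expectations of $\hat B$ are thus equicontinuous in $\theta$. Along a subsequence they converge to $\int B\,d\nu_\theta$, where the positive measures $\nu_\theta$ are continuous in $\theta$ and $\nu_0=\delta(y-\lambda)|\varphi|^2dp/2\pi$.

Expand the resolvent of $\mathsf h_K$, far from the real axis, in powers of its bounded part. Functions of $\hbar x$ and of $p$ in this series commute in the limit. The conserved expectation of the resolvent therefore converges to that of the classical resolvent. So the distribution of $\mathcal E=E_K(p)+\varsigma|y|$ under $\nu_\theta$ is independent of $\theta$. It has no atoms, since $E_K$ is analytic and nonconstant.

Apply Eq.~\eqref{comm} to $B=\delta\,\phi(y/\delta)E_K'(p)$, where $\phi$ is a test function with $\phi'(0)=1$. Integrating over $\theta$ and letting $\delta\to0$ gives
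\[
\int_0^{2\pi q}d\theta\int_{\{y=0\}}E_K'(p)^2\,d\nu_\theta=0.
\]
The finitely many zeros of $E_K'$ on this line carry no mass, because $\mathcal E$ has no atoms. Hence $\nu_\theta(\{y=0\})=0$ for almost every $\theta$. Taking $\varphi=1$ and using parity and dominated convergence, we find that the error \eqref{contact} tends to zero.

It also follows that Eq.~\eqref{comm} converges to the continuity equation for
\begin{equation}
\frac{dy}{d\theta}=E_K'(p),\qquad\frac{dp}{d\theta}=-\varsigma\,{\rm sgn}\,y.\label{flow}
\end{equation}
A weakly continuous family of probability measures solving a continuity equation with a bounded Borel velocity is a superposition of integral curves (Theorem 8.2.1 of Ref.~\cite{AGS}). Unless $\mathcal E$ is a critical value of $E_K$, a curve meets $y=0$ only transversally, and is therefore determined by its initial point. Thus $\nu_\theta$ is the image of $\nu_0$ under the flow \eqref{flow}, for every subsequence.

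\emph{Colliding orbits almost never return.} The orbit starting at $(\lambda,p_0)$ avoids $y=0$ exactly when $p_0$ satisfies Eq.~\eqref{F}. Otherwise, outside a null set, $p$ moves at unit speed back and forth between two consecutive simple roots $p_-<p_+$ of $E_K(p)=\mathcal E$. Suppose that by $\theta=2\pi q$ it has turned $j_\pm$ times at $p_\pm$ and has reached $p_1$. Then $j_++j_-\ge1$, and the path length is
\begin{equation}
2\pi q=2(j_+p_+-j_-p_-)\pm p_0\pm p_1,\label{length}
\end{equation}
with independent signs. A return to $|y|=\lambda$ means $E_K(p_1)=E_K(p_0)=\mathcal E-\varsigma\lambda$. If returns occurred for a set of $p_0$ of positive measure, Eq.~\eqref{length} would hold identically in $\mathcal E$ on an interval, for some choice of integers, signs and analytic roots.

For limiting $h>0$, put $Q=2+h\mathcal E$, $\mathsf c=\cos(K/2)$ and $\mathsf s=\sin(K/2)$. Squaring $E_K(p)=\mathcal E$ gives
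\[
Q^4-4Q^2(1+h^2-2h\mathsf c\cos p)+16h^2\mathsf s^2\sin^2p=0.
\]
This is a quartic in $e^{ip}$ whose roots are finite and nonzero for all complex $Q$. Its discriminant as a quadratic in $\cos p$ is $64h^2(Q^2-4\mathsf s^2)(Q^2-4h^2\mathsf s^2)$. Including $\cos p=\pm1$, the only possible branch points are
\[
Q=0,\quad\pm2\mathsf s,\quad\pm2h\mathsf s,\quad\pm2\sqrt{1+h^2\pm2h\mathsf c}.
\]
For limiting $h=0$ the equation is $-2\mathsf c\cos p=\mathcal E$, with branch points $\mathcal E=\pm2\mathsf c$. In either case, the difference of two members of the list is a nonconstant analytic function of $K$. So for all but finitely many $K$, no two branch points in the $\mathcal E$ plane differ by $\lambda$.

By Eq.~\eqref{length}, $\exp[2i(j_+p_+-j_-p_-)]$ is a monomial in the roots at $\mathcal E$, and also a monomial in the roots at $\mathcal E-\varsigma\lambda$. This algebraic function has no finite branch point, pole or zero, so it is constant. But
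\[
\frac{d(j_+p_+-j_-p_-)}{d\mathcal E}=\frac{j_+}{E_K'(p_+)}-\frac{j_-}{E_K'(p_-)}\ne0,
\]
since the two slopes have opposite signs. This is a contradiction. Therefore $\braket{\pm l|\psi_{2\pi q}}\to0$ whenever $\varphi$ is supported on colliding orbits.

\emph{The other orbits return in phase.} Let $\varphi$ have compact support in the open set \eqref{F}, and replace $|x|$ by $x$ in $\mathsf h_K$. The propagator then has the form \eqref{prop}. At sites $x\le0$ its momentum integral has no stationary point, so the amplitude is $O[\hbar^j(1+\hbar|x|)^{-j}]$ for every $j$. By Duhamel's formula the replacement costs $o(1)$. Thus $\varphi(p)\ket l$ returns with the phase $e^{-2i\varepsilon_0q\tau_B}$, where $\varepsilon_0$ is the mean of $\varepsilon$. This phase is independent of $K$.

The overlap of $\varphi(p)\ket l$ with $\ket l-\ket{-l}$ tends to $\int\varphi\,dp/2\pi$. The boundary between the two sets of orbits is null, so the constant function $1$ can be approximated in $L^2$ by a sum of smooth functions supported in them. Integration over $K$ gives a return amplitude whose modulus tends to $\mathcal F(z)$. $\square$

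\section{Effect of quantum fluctuations on the string}\label{fluct}
We now prove the Proposition by dressing the two vacua, then one wall, and finally the string. Every construction below is real and respects reflection.

We will use the Combes--Thomas argument \cite{CT}. Suppose that a function $\rho$ of the configuration changes by at most $|x-y|$ when a wall hops from $y$ to $x$. For small $\mu$, Eq.~\eqref{loc} and the Schur test give, in the $m$-wall sector,
\begin{equation}
\|e^{\mu\rho}H_0e^{-\mu\rho}-H_0\|\le C\mu m.\label{CT}
\end{equation}

\subsection{Dressing of the two vacua}
An \emph{interaction} $A$ assigns an operator $A_I^\Lambda$ to every interval of bonds $I$ in every finite chain $\Lambda$. This term acts on the atoms of $I$ and does not flip the two outer ones. If $I$ contains no end bond of $\Lambda$, the term depends only on $|I|$, up to translation, and is called a bulk term. We also write $A$ for the sum of its terms, and set
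\[
\|A\|_\kappa=\sum_{m\ge1}e^{\kappa m}\sup_{\Lambda,\,|I|=m}\|A_I^\Lambda\|.
\]
A commutator of overlapping terms is assigned to the union of their intervals. In a $j$-fold nested commutator with given lengths of sum $m$, there are at most $m^j$ relative placements. Since $m^je^{-\delta m}\le j!/\delta^j$,
\begin{equation}
\|{\rm ad}_S^jA\|_{\kappa-\delta}\le j!\,(2\|S\|_\kappa/\delta)^j\|A\|_\kappa.\label{ad}
\end{equation}

Let $I_j$ be the set of bonds of $\Lambda$ within distance $j$ of $I$. Let $\bar n_I$ be the mean occupation of the two outer atoms of $I$, so that $N=\sum_x\bar n_{\{x\}}$ on the physical space. We use the Lieb--Robinson bound for time-dependent interactions with exponential decay \cite{NSY}: for bounded times and $B$ supported on two adjacent atoms, $\|[B(t),B']\|\le C\|B\|\|B'\|e^{-c\,{\rm dist}(B,B')}$.

Conjugate $\bar n_{\{x\}}$ by the $U_0$ of the chain $\{x\}_j$. By Duhamel's formula, this bound and Eq.~\eqref{loc}, the results for $j$ and $j-1$ differ by at most $Ce^{-cj}$. These differences express $\tilde N=U_0^\dagger NU_0$ as an interaction, with $\|\tilde N\|_\kappa\le C$ for small $\kappa$.

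\textbf{Lemma.} For a Hermitian interaction $A$ there are interactions $S(A)$ and $F(A)$, anti-Hermitian and Hermitian respectively and linear in $A$, with
\[
A+[S(A),H_0]=F(A)
\]
on every chain. Each term of $F(A)$ has both uniform states $\ket v$, $v=g,r$, as eigenvectors. Uniformly for small $\kappa$, $\|S(A)\|_\kappa+\|F(A)\|_\kappa\le C\|A\|_\kappa$.

\emph{Proof.} Consider one term $A_I$ of norm one. Let $\phi^v$ be the part of $A_I\ket v$ that contains walls. Define
\[
\psi_j^v=(H_0^{I_j})^{-1}\phi^v,\qquad\xi_j^v=\psi_j^v-\psi_{j-1}^v,\qquad\psi^v_{-1}=0.
\]
Take $\rho$ to be the largest distance of a wall from $I$. In the $m$-wall sector $H_0\ge(1-h)m$, so Eq.~\eqref{CT} gives $\|e^{\mu\rho}\psi_j^v\|\le C\|\phi^v\|/m$ there. Put $\delta H_j=H_0^{I_j}-H_0^{I_{j-1}}$. Equation~\eqref{loc} gives $\|\delta H_je^{-\mu\rho}\|\le Cme^{-\mu j}$. Since $H_0^{I_j}\xi_j^v=-\delta H_j\psi_{j-1}^v$ for $j\ge1$,
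\[
\|\xi_j^v\|+\|H_0^{I_j}\xi_j^v\|\le Ce^{-\mu j}.
\]

On $I_j$ define $S^{(j)}=\sum_v(\ket{\xi_j^v}\bra v-{\rm H.c.})$ and
\[
F^{(j)}=A_I+\sum_{i\le j}[S^{(i)},H_0^{I_j}],\qquad F^{(-1)}=0.
\]
Then $F^{(j)}\ket v=\langle A_I\rangle_v\ket v$. We have $\|F^{(0)}\|\le C$ and, for $j\ge1$,
\[
F^{(j)}-F^{(j-1)}=[S^{(j)},H_0^{I_j}]+\sum_{i<j}[S^{(i)},\delta H_j].
\]
The first commutator equals $-\sum_v(H_0^{I_j}\ket{\xi_j^v}\bra v+{\rm H.c.})$. The terms of $\delta H_j$ meeting $I_i$ have total norm at most $Ce^{-c(j-i)}$. So the difference is $O(e^{-cj})$. Assign this difference and $S^{(j)}$ to $I_j$, and sum over $I$ and $j$. Bulk terms remain independent of $\Lambda$. The norm bounds follow because $|I_j|\le|I|+2j$, and at most $2j+1$ intervals of a given length share the same $I_j$. $\square$

We insert the Lemma into a normal-form iteration of the kind used in Refs.~\cite{Abanin,Gallone}. Start with $F_0=0$ and $A_0=s\tilde N$. With $S_i=S(A_i)$, the operator $e^{S_i}(H_0+F_i+A_i)e^{-S_i}$ equals $H_0+F_{i+1}+A_{i+1}$, where $F_{i+1}=F_i+F(A_i)$ and
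\[
A_{i+1}=\sum_{j\ge1}\frac{{\rm ad}_{S_i}^j}{j!}\Big(F_i+A_i+\frac{F(A_i)-A_i}{j+1}\Big).
\]
If the norm parameter is lowered by $\delta\ge4\|S_i\|$, Eq.~\eqref{ad} gives
\[
\|A_{i+1}\|\le C\delta^{-1}(\|F_i\|+\|A_i\|)\|A_i\|.
\]
Begin with a small fixed parameter $4\kappa$. Two steps with $\delta=\kappa$ give $A_1=O(s^2)$ and $A_2=O(|s|^3)$. Then take $\lfloor\kappa/\delta\rfloor$ steps with $\delta=C_1|s|$. For large $C_1$, induction shows that $\|F_i\|\le C|s|$ and that each step at least halves $\|A_i\|$. Let $F$ be the final $F_i$, and set $U=U_0e^{-S_0}e^{-S_1}\cdots$. The final remainder has operator norm at most $CL|s|e^{-c/|s|}$.

Write each term of $F$ as
\[
F_I=\langle F_I\rangle_g+(\langle F_I\rangle_r-\langle F_I\rangle_g)\,\bar n_I+W_I.
\]
Then $\|W\|_\kappa\le C|s|$, and $W_I$ connects only configurations that have a wall in $I$. Define $s_*$ as the sum of $\langle F_I\rangle_r-\langle F_I\rangle_g$ over bulk terms, one of each length. Up to the remainder, $U^\dagger\mathcal HU-E_0$ equals
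\begin{equation}
\mathcal H_*=H_0+s_*N+W+H_\partial.
\end{equation}
Here $H_\partial$ is a combination of the $n_i$ with coefficients $O(|s|e^{-c\min(i,L-i)})$.

Since $\langle F^{(j)}\rangle_v=\langle A_I\rangle_v$, the contribution of $A_0$ to $s_*$ is $s$ times the spontaneous magnetization $(1-h^2)^{1/8}$ \cite{Pfeuty}. Apart from constants, $A_0$ is odd under $g\leftrightarrow r$. The quadratic part $\frac12[S_0,A_0+F(A_0)]$ of $A_1$ is therefore even and contributes nothing. This proves Eq.~\eqref{sstar}.

\subsection{Dressing of one wall}
Let $\mathcal K$ be the Hilbert space of configurations on $\mathbb Z$ that are $g$ far to the left and $r$ far to the right. Denote by $\ket x$ the state with a single wall at $x$, by $\mathsf P$ the projector onto these states, and by $\mathsf T$ the right shift. Using the bulk terms of $W$, put
\[
Y=s_*\hat N+W,\qquad\hat N=\sum_{i\le0}n_i-\sum_{i>0}(1-n_i).
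\]
Write $u*\psi=\sum_xu_x\mathsf T^x\psi$. Let $\rho$ be the largest distance of a wall from $0$, let $\|\psi\|_\mu=\|e^{\mu\rho}\psi\|$, and let $\Pi_j$ project onto $\rho\le j$.

The key fact is that one wall cannot emit pairs while conserving both energy and momentum. Let $K=\sum_{i=1}^mk_i$. Minkowski's inequality and $\sum_i|\sin(k_i/2)|\ge|\sin(K/2)|$ give $[\sum_i\omega(k_i)]^2\ge\omega(K)^2+(m^2-1)(1-h)^2$. Hence
\begin{equation}
\sum_{i=1}^m\omega(k_i)-\omega(K)\ge(m-1)\frac{(1-h)^2}{1+h}.
\end{equation}
The operator $\omega*$ is multiplication by $\omega(K)$, and it also obeys Eq.~\eqref{CT}. So $\mathcal R=(H_0-\omega*)^{-1}$ is bounded in $\|\cdot\|_\mu$ on the sectors $m\ge3$, for a fixed small $\mu<\kappa/2$.

A term $W_I$ annihilates the range of $\Pi_j$ unless $I$ meets $[-j,j]$. For a fixed configuration outside $I$, $\rho$ varies by at most $|I|$ among states with a wall in $I$. Thus $W_I$ has weighted norm at most $e^{\mu|I|}\|W_I\|$. Also $|\hat N|\le\rho$, and $\mathsf PW_I\psi$ is supported in $I$. Summing over $I$,
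\begin{multline}
\|Y\Pi_j\psi\|_\mu+\sum_xe^{\mu|x|}|\bra xW\Pi_j\ket\psi|\\
\le C|s|(1+j)\|\psi\|_\mu.\label{Y}
\end{multline}
The same holds for any smaller $\mu\ge0$.

Choose $M=\lfloor c_1/|s|\rfloor$. We seek $\chi=\ket0+\xi$, with $\mathsf P\xi=0$, that solves
\begin{align}
u_x&=\bra xW\Pi_M\ket\chi,\nonumber\\
\xi&=\mathcal R\big[u*\xi-(1-\mathsf P)Y\Pi_M\chi\big].
\end{align}
By Eq.~\eqref{Y}, the resulting map of $\xi$ has norm $O(|s|)$ at zero. Its Lipschitz constant on the unit ball is $O(c_1+|s|)$. For small $c_1$ it therefore has a fixed point, with $\|\xi\|_\mu\le C|s|$ and $\sum_xe^{\mu|x|}|u_x|\le C|s|$. Since $\mathsf P\hat N\chi=0$, the fixed-point equations say that
\[
(H_0+Y)\chi=(\omega+u)*\chi+\mathsf r,\qquad\mathsf r=Y(1-\Pi_M)\xi.
\]

Applying Eq.~\eqref{Y} to each shell $\rho=j>M$ gives $\|\mathsf r\|_{\mu/2}\le Cs^2e^{-c/|s|}$. Set $w_x=\bra xW\ket0$, which is real and even. The same shell sum gives $\sum_x|u_x-w_x|\le Cs^2$. Finally, $\hat N\mathsf T=\mathsf T(\hat N-1)$, so the translates $\chi_a=\mathsf T^a\chi$ obey
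\begin{equation}
(H_0+Y)\chi_a=\sum_x(\omega_x+u_x)\chi_{a+x}-s_*a\chi_a+\mathsf T^a\mathsf r.\label{WS}
\end{equation}
This is a closed Wannier--Stark equation up to an exponentially small term. Reflection gives the right-wall states $\bar\chi_b$ in the mirror space $\bar{\mathcal K}$.

\subsection{Joining the two walls}
Define a linear map $\Gamma$ from $\mathcal K\otimes\bar{\mathcal K}$ to the finite chain as follows. If all walls of two configurations lie in $\Lambda$, and those of the first lie strictly to the left of those of the second, $\Gamma$ takes their union. Otherwise it gives zero. Set $\Phi_{ab}=\Gamma(\chi_a\otimes\bar\chi_b)$ for $(a,b)\in\mathbb Z^2$, and $\mathcal J\ket{a,b}=\Phi_{ab}$ on $\mathcal D$.

For a small $\mu'\ll\mu$, we estimate errors in the norm
\[
\|\psi\|_{ab}=\|e^{\mu'(|x_{\min}-a|+|x_{\max}-b|)}\psi\|,
\]
where $x_{\min},x_{\max}$ are the extreme walls. The Cauchy--Schwarz inequality, applied to each configuration, gives
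\begin{equation}
\Big\|\sum_{a,b}f_{ab}\psi_{ab}\Big\|^2\le C\sum_{a,b}|f_{ab}|^2\|\psi_{ab}\|_{ab}^2.\label{CS}
\end{equation}

Decompose $\chi_a\otimes\bar\chi_b=\sum_j\zeta_j$, where $j$ is the largest distance of a wall from its own center $a$ or $b$. Then $\zeta_0=\ket a\otimes\ket b$, and $\|\zeta_j\|\le C|s|e^{-\mu j}$ for $j\ge1$. On the shells up to $j$, the map $\Gamma$ is at most $(j+1)$-to-one, so its norm is at most $\sqrt{j+1}$. It follows that
\begin{equation}
\big\|\Phi_{ab}-1_{\mathcal D}\ket{a,b}\big\|_{ab}\le C|s|,\label{Phi}
\end{equation}
and hence $\|\mathcal J-1\|\le C|s|$.

Fix $(a,b)\in\mathcal D$ and $d=d(a,b)$. Let $\mathcal H_\otimes$ be the sum of $H_0+Y$ on $\mathcal K$ and its mirror image on $\bar{\mathcal K}$. We compare $\mathcal H_*\Gamma$ and $\Gamma\mathcal H_\otimes$ on $\zeta_j$. The tension terms cancel exactly, because $N$ is the alternating sum of the wall positions.

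A hopping or $W$ term of length $m$ acts only if it comes within distance $j$ of $a$ or $b$. There are $O(j+m)$ such terms, and each contributes at most
\[
C\sqrt{j+m}\;e^{2\mu'(j+m)-cm}\|\zeta_j\|.
\]
If $j+m\le d/4$, the term is a bulk term, touches only one group of walls, and leaves the two groups ordered. It then cancels between the two sides, apart from the correction $\omega^\Lambda-\omega$, which has an extra factor $e^{-cd}$ by Eq.~\eqref{loc}. The terms with $j+m>d/4$ sum to $O(e^{-cd})$, as does the contribution of $H_\partial$. Every contribution also carries a factor $|s|$, except hopping on $\zeta_0$, which gives exactly the operator $\mathsf b$ of Eq.~\eqref{b}. Thus
\[
(\mathcal H_*\Gamma-\Gamma\mathcal H_\otimes)(\chi_a\otimes\bar\chi_b)=\mathsf b\ket{a,b}+O(|s|e^{-cd}).
\]

Next use Eq.~\eqref{WS} and its mirror image. Hops leaving $\mathcal D$ have amplitude $O(e^{-cd})$, and by Eq.~\eqref{Phi} they end on vectors of norm $O(|s|)$. Therefore
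\begin{multline*}
\Gamma\mathcal H_\otimes(\chi_a\otimes\bar\chi_b)=\mathcal J1_{\mathcal D}\mathsf h\ket{a,b}\\
+O(|s|e^{-cd}+|s|e^{-c/|s|}).
\end{multline*}
Equation~\eqref{Phi} also gives $(\mathcal J-1)\mathsf b\ket{a,b}=O(|s|e^{-cd})$. These three relations show that $(\mathcal H_*\mathcal J-\mathcal J\mathsf h_\Lambda)\ket{a,b}$ has norm $O(|s|e^{-cd}+|s|e^{-c/|s|})$ in $\|\cdot\|_{ab}$. Applying Eq.~\eqref{CS} and restoring the remainder of the iteration proves Eq.~\eqref{red}.

It remains to check Theorem 1(i). For $B=n_i$ or $D_x$, the Lieb--Robinson bound gives $\sum_j\|[S_j,U_0^\dagger BU_0]\|\le C|s|$. Together with Eq.~\eqref{Phi}, this proves the statement on expectations. Each term of $S_j$ has zero diagonal in the configuration basis. Terms on disjoint intervals therefore map $\ket{a,b}$ to orthogonal vectors, so $\|S_j\ket{a,b}\|\le C\sqrt L\,\|S_j\|_\kappa$. The same argument bounds the action of the generator in Eq.~\eqref{U0} by $C\sqrt L$. Summing over $j$ and integrating over $h$ gives Eq.~\eqref{close}. $\square$

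\section{Conclusion and outlook}
We have proved that string revival survives the full many-body dynamics of the nearest-neighbor Rydberg chain, at weak tension and for all $\Omega<V/2$. Virtual string breaking dresses the walls and renormalizes the tension, but leaves their ladder equidistant to exponential accuracy. Strings longer than the threshold \eqref{V} revive for exponentially many periods. For shorter strings, only the component whose walls never collide returns, which gives the revival height $\mathcal F(z)^2$.

The lifetime bound $e^{c/|s|}$ has the same form as the inverse nucleation rate predicted in Ref.~\cite{Rutkevich99}. We have not determined the best constant or proved a matching upper bound. The results for product states require $L(h^2+s^2)\ll1$. Their local dynamics in longer chains, and the effect of the van der Waals tail on the ladder, remain open.

\end{document}
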